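\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\ImH}{\mathrm{Im}\,\mathbb{H}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\fso}{\mathfrak{so}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\Hol}{\mathrm{Hol}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\qi}{\mathbf{i}}
\newcommand{\ii}{\sqrt{-1}\,}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{example}{Example}

\begin{document}

\title{\Large\bf Compact nilmanifolds with holonomy $Sp(p,q)$}
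\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
We construct left-invariant pseudo-hyperk\"ahler metrics on a family of
nilpotent Lie groups, and prove that their compact quotients have holonomy
group equal to $Sp(p,q)$. The smallest example has $(p,q)=(23,22)$, and each
value of $p-q$ occurs for all sufficiently large $q$.
\end{abstract}

\section*{Introduction}

Compact Riemannian manifolds with holonomy $Sp(n)$ exist for every $n$
\cite{Yau,Bea}. Berger's list \cite{Ber} also contains the indefinite groups
$Sp(p,q)\subset SO(4p,4q)$, and these are realized by local metrics
\cite{Bry}. However, Yau's theorem has no indefinite counterpart, and to our
knowledge no compact manifold with holonomy $Sp(p,q)$ has been found for any
$p,q>0$. The indefinite hyperk\"ahler metrics of \cite{Cor} on bundles of
intermediate Jacobians live on non-compact spaces, and the symmetric spaces of
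\cite{AC,KO} have solvable holonomy.

Nilmanifolds $M=\Gamma\backslash G$ are natural candidates, since the holonomy
of any invariant hypercomplex structure on $M$ lies in $SL(n,\HH)$ \cite{BDV}.
The difficulty is that a projection to a torus compatible with the quaternions
produces parallel 1-forms. Gorginyan conjectured that the Lie algebra of $G$
always has a non-zero abelian quaternionic quotient \cite{G1}, which would have
the same effect. This is true if the Obata connection is flat \cite{G2}, or if
$G$ is 2-step, in which case the holonomy algebra is even abelian \cite{ABB}.
We show nevertheless that $Sp(p,q)$ is the holonomy group of a compact
nilmanifold whenever
\[ p,q\ge22r\quad\hbox{and}\quad 44r<p+q\le45r \]
for some integer $r$ (see Theorem~\ref{main}).

Our construction has parallels in the study of the Iwasawa manifold by Ketsetzis and
Salamon \cite{KS}. They write the $(1,0)$-forms of an invariant complex
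structure in echelon form, and find that integrability leaves free certain
coefficients that multiply closed forms. They also use a group $SU(2)$ of
automorphisms to pass from one complex structure to a whole 2-sphere, a symmetry that we adopt. In \S2 we
define nilpotent Lie algebras with both features. The coefficients of the
echelon form make up a symmetric matrix $t$, and one linear equation for $t$
yields a pseudo-hyperk\"ahler metric. Unlike those of \cite{KS}, our free
coefficients enter the determinant that measures non-degeneracy, and they
decide the signature.

The equation is solved in \S3 with the help of an 11-dimensional
anticommutative algebra that equals its own square. In \S4 we use the free
coefficients to produce an operator of rank one from the Levi-Civita
connection, and deduce that the holonomy is as large as possible. All the
calculations can be checked by hand.

\section{Preliminaries}

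Let $U$ be a real vector space with a non-degenerate symmetric form
$\la\ ,\ \ra$ of signature $(p,q)$. We abbreviate an element $\kappa\otimes u$
of $\HH\otimes U$ to $\kappa u$. The letters $\xi,\eta,\zeta$ always denote
imaginary quaternions, so that $\xi\eta=-\xi\cdot\eta+\xi\times\eta$. Left
multiplication by $\qi,\mathbf{j},\mathbf{k}$ defines complex structures
$I,J,K$ on $\HH\otimes U$, orthogonal for the metric
\begin{equation}\label{g}
g(\kappa u,\kappa'u')=\mathrm{Re}(\kappa\overline{\kappa'})\,\la u,u'\ra
\end{equation}
of signature $(4p,4q)$. The group preserving $g,I,J,K$ is $Sp(p,q)$. It is
connected, and has the simple Lie algebra
\begin{equation}\label{sp}
\fsp(p,q)=(1\otimes\fso(U))\oplus
\mathrm{span}\{R_\xi\otimes T:\ \xi\in\ImH,\ T\in\Sym(U)\}.
\end{equation}
Here $R_\xi$ is right multiplication by $\xi$, and $\Sym(U)$ is the space of
self-adjoint endomorphisms of $U$.

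Let $\g$ be a nilpotent Lie algebra having rational structure constants in some
basis. The associated simply-connected group $G$ contains a lattice $\Gamma$
\cite{Mal}, and left-invariant tensors descend to the compact manifold
$M=\Gamma\backslash G$. Any linear isomorphism $\g\cong\HH\otimes U$, rational
or not, therefore equips $M$ with tensors $g,I,J,K$. The Levi-Civita connection
is given by the unique linear map $Y\mapsto\nabla_Y$ from $\g$ to $\fso(\g,g)$
for which
\begin{equation}\label{tor}
\nabla_YZ-\nabla_ZY=[Y,Z].
\end{equation}
The structure is \textit{pseudo-hyperk\"ahler} if $I,J,K$ are parallel, that
is, if each $\nabla_Y$ lies in $\fsp(p,q)$.

\begin{lemma}\label{hol}
If the operators $\nabla_Y$ generate the Lie algebra $\fsp(p,q)$, then the
holonomy group $\Hol(g)$ of $M$ equals $Sp(p,q)$.
\end{lemma}

\begin{proof}
Since $g,I,J,K$ are parallel on $M$, we have $\Hol(g)\subset Sp(p,q)$. The
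holonomy algebra of a left-invariant connection is the smallest subspace of
$\mathrm{End}\,\g$ that contains the curvature operators
$[\nabla_Y,\nabla_Z]-\nabla_{[Y,Z]}$ and is stable under brackets with every
$\nabla_Y$ \cite[Ch.~X, \S4]{KN}. It is therefore an ideal of $\fsp(p,q)$. Were
it zero, $\nabla$ would be a homomorphism from the nilpotent algebra $\g$ onto
$\fsp(p,q)$, which is impossible. So it is all of $\fsp(p,q)$.
\end{proof}

To verify the hypothesis, we shall use operators of small rank. For $u,w\in U$,
define $u\odot w\in\Sym(U)$ by
\[ (u\odot w)u'=\la u,u'\ra w+\la w,u'\ra u. \]
Given a subalgebra $\fl$ of $\fsp(p,q)$, set
\begin{equation}\label{J}
\cJ=\{T\in\Sym(U):\ R_\xi\otimes T\in\fl\ \hbox{ for all }\xi\}.
\end{equation}

\begin{lemma}\label{jordan}
{\rm(i)} If $T\in\cJ$ then $T^2\in\cJ$. If in addition $u\odot u\in\cJ$, then
$Tu\odot Tu\in\cJ$.

{\rm(ii)} Suppose that $u_0\odot u_0\in\cJ$, where $\la u_0,u_0\ra\ne0$, and
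that no proper $\cJ$-invariant subspace of $U$ contains $u_0$. Then
$\fl=\fsp(p,q)$.
\end{lemma}

\begin{proof}
The first assertion follows from
$[R_\xi\otimes T,R_\eta\otimes T]=[R_\xi,R_\eta]\otimes T^2$. Thus $\cJ$ is
closed under the product $T\bullet T'=TT'+T'T$, and so contains
\[ 2TT'T=T\bullet(T\bullet T')-T^2\bullet T' \]
whenever $T,T'\in\cJ$. Since $T(u\odot u)T=Tu\odot Tu$, this proves (i).

For (ii), let $U'=\{u\in U:u_0\odot u\in\cJ\}$, a subspace containing $u_0$.
The identity
\[ 2(u_0\odot u)^2=\la u_0,u_0\ra\,u\odot u+2\la u_0,u\ra\,u_0\odot u
+\la u,u\ra\,u_0\odot u_0 \]
and polarization show that $u\odot w\in\cJ$ for all $u,w\in U'$. If $T\in\cJ$
and $u\in U'$, then $\cJ$ contains
\[ T\bullet(u_0\odot u)=Tu_0\odot u+u_0\odot Tu. \]
Taking $u=u_0$ gives $Tu_0\in U'$. For general $u\in U'$, the first term on the
right then lies in $\cJ$, so $Tu\in U'$. Hence $U'=U$ and $\cJ=\Sym(U)$.
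Finally, $[R_\qi\otimes T,R_\qi\otimes T']=-1\otimes[T,T']$, and such
commutators span $1\otimes\fso(U)$.
\end{proof}

\section{Integrability of $I_t$}

Our Lie algebras are built from a quadratic map with values in a null cone. Let
$A$ and $B$ be real vector spaces, the second with a non-degenerate symmetric
form $\la\ ,\ \ra$, and put $U=A\oplus B$. We write $a,a'$ for elements of $A$
and $b,b'$ for elements of $B$.

\begin{definition}\label{null}
A null pair $(\mu,D)$ consists of a symmetric bilinear map
$\mu\colon A\times A\to B$ and a linear map $b\mapsto D_b$ from $B$ to
$\mathrm{End}\,A\oplus\mathrm{End}\,B$ such that

{\rm(i)} $\la\mu(a,a),\mu(a,a)\ra=0$,

{\rm(ii)} $D_b$ is nilpotent, its restriction to $B$ is skew-adjoint, and
$D_b\,\mu(a,a)=2\mu(D_ba,a)$,

{\rm(iii)} $[D_b,D_{b'}]=D_{[b,b']}$, where $[b,b']=D_bb'-D_{b'}b$.
\end{definition}

Given a null pair, let
\[ \g=B\oplus\fn,\qquad \fn=(\ImH\otimes A)\oplus(\ImH\otimes B)\oplus A^*. \]
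We extend the bracket of $B$ to $\g$ by setting
\begin{equation}\label{br}
\begin{array}{ll}
[\xi a,\eta a']=(\xi\times\eta)\,\mu(a,a'),\qquad&[b,\xi u]=\xi\,D_bu,\\[4pt]
[\xi a,\eta b]=(\xi\cdot\eta)\,\la b,\mu(a,\cdot)\ra,\qquad&
[b,\alpha]=-\alpha\circ D_b,
\end{array}
\end{equation}
for $u\in U$ and $\alpha\in A^*$. Brackets not determined by skew-symmetry are
zero. The first column follows the pattern of Tits' construction of Lie
algebras from Jordan algebras \cite{Tits}.

\begin{lemma}\label{lie}
$\g$ is a nilpotent Lie algebra, on which the rotation group $SO(3)$ of $\ImH$
acts by automorphisms.
\end{lemma}

\begin{proof}
Give the three summands of $\fn$ degrees $1,2,3$. The Jacobi identity for $\fn$
need only be checked on $\xi a_1,\eta a_2,\zeta a_3$. The cyclic sum lies in
$A^*$, and its value on $a_4$ is $\xi\cdot(\eta\times\zeta)$ times
\[ \la\mu(a_2,a_3),\mu(a_1,a_4)\ra+\la\mu(a_3,a_1),\mu(a_2,a_4)\ra
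+\la\mu(a_1,a_2),\mu(a_3,a_4)\ra. \]
This vanishes, by polarizing (i). By (iii), sending $b$ to the affine map
$b'\mapsto D_bb'+b$ embeds $B$ as a subalgebra of the Lie algebra of the affine
group of $B$, and $D$ is a representation of $B$. By (ii), $B$ acts on $\fn$ by
derivations, so $\g$ is a semidirect product. Relative to the four summands of
$\g$, each adjoint operator is block triangular. Its diagonal blocks are
nilpotent, the first because the affine embedding represents $B$ by nilpotent
matrices. So $\g$ is nilpotent by Engel's theorem. The last assertion is clear
from (\ref{br}).
\end{proof}

Now choose a non-degenerate symmetric form $t$ on $A$. We use it to identify
$A^*$ with $A$, and hence $\g$ with $\HH\otimes U$. We extend $\la\ ,\ \ra$ to
$U$ so that it equals $t$ on $A$, with $A\perp B$. In this way $\g$ acquires
almost complex structures $I_t,J_t,K_t$ and the metric $g_t$ of (\ref{g}). The
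Lie algebra itself does not depend on $t$.

The dependence on $t$ is displayed by an echelon form like that of
\cite[Proposition~2.3]{KS}. Fix bases of $A$ and $B$. Let $e^j_1,e^j_2,e^j_3$
be the resulting coordinates on $\ImH\otimes A$, let $\theta_j$ be those on
$A^*$, and let $h^l_0,\ldots,h^l_3$ be those on $\HH\otimes B$. The
$(1,0)$-forms of $I_t$ have the basis
\begin{equation}\label{ech}
\left\{\begin{array}{l}
e^j_2+\ii e^j_3,\\[3pt]
h^l_0+\ii h^l_1,\qquad h^l_2+\ii h^l_3,\\[3pt]
\theta_j+\ii\sum_kt_{jk}\,e^k_1.
\end{array}\right.
\end{equation}
The $SO(3)$-orbit of $I_t$ is the 2-sphere of complex structures spanned by
$I_t,J_t,K_t$, so all of these are integrable as soon as one is. In fact, more
is true.

\begin{theorem}\label{hk}
The following are equivalent:

{\rm(i)} $I_t$ is integrable,

{\rm(ii)} for all $a\in A$ and $b\in B$,
\begin{equation}\label{star}
2\,t(D_ba,a)=\la b,\mu(a,a)\ra,
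\end{equation}

{\rm(iii)} the structure $(g_t,I_t,J_t,K_t)$ is pseudo-hyperk\"ahler.
\end{theorem}

\begin{proof}
Let $D_b^\dagger$ be the $t$-adjoint of $D_b|_A$, and define a self-adjoint
endomorphism $S_b$ of $A$ by
\begin{equation}\label{S}
t(S_ba,a')=\la b,\mu(a,a')\ra.
\end{equation}
Once $A^*$ is identified with $A$, the second row of (\ref{br}) reads
\[ [\xi a,\eta b]=(\xi\cdot\eta)S_ba,\qquad [b,a]=-D_b^\dagger a, \]
and (\ref{star}) says that $D_b+D_b^\dagger=S_b$ on $A$.

The vectors $u+\ii\qi u$ have type $(0,1)$ for $I_t$, and
\[ [\,b+\ii\qi b,\ a+\ii\qi a\,]=(S_b-D_b^\dagger)a+\ii\qi\,D_ba. \]
This has type $(0,1)$ only if $(S_b-D_b^\dagger)a=D_ba$. So (i) implies (ii).

Assume (ii). Define endomorphisms $P_u,Q_u$ of $U$, linear in $u$, by
\begin{equation}\label{PQ}
\begin{array}{c|cc}
&a'&b'\\\hline
P_a&\mu(a,a')&S_{b'}a\\[2pt]
P_b&-S_ba'&0\\[2pt]
Q_a&-\frac12\mu(a,a')&\frac12S_{b'}a\\[2pt]
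Q_b&D_ba'-\frac12S_ba'&D_bb'
\end{array}
\end{equation}
By (\ref{S}), $P_a,P_b$ are self-adjoint and $Q_a$ is skew-adjoint. By
(\ref{star}), $Q_b$ is also skew-adjoint. It follows from (\ref{sp}) that
\begin{equation}\label{nabla}
\nabla_u=1\otimes Q_u,\qquad \nabla_{\xi u}=-\tfrac12R_\xi\otimes P_u
\end{equation}
belong to $\fsp(p,q)$, where $(p,q)$ is the signature of $U$. Moreover,
\begin{align*}
\nabla_{\xi u}\eta w-\nabla_{\eta w}\xi u
&=\tfrac12(\xi\times\eta)(P_uw+P_wu)+\tfrac12(\xi\cdot\eta)(P_uw-P_wu),\\
\nabla_u\eta w-\nabla_{\eta w}u&=\eta\,(Q_uw+\tfrac12P_wu),\\
\nabla_uw-\nabla_wu&=Q_uw-Q_wu.
\end{align*}
For $(u,w)=(a,a'),(a,b),(b,b')$, the first line equals
$(\xi\times\eta)\mu(a,a')$, $(\xi\cdot\eta)S_ba$, $0$ respectively. The second
vanishes for $u\in A$, and equals $\eta\,D_bw$ for $u=b$. For
$(u,w)=(a,a'),(b,a),(b,b')$, the third equals $0$,
$D_ba-S_ba=-D_b^\dagger a$, $[b,b']$. Thus (\ref{tor}) holds, (\ref{nabla}) is
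the Levi-Civita connection, and (iii) follows.

Lastly, an almost complex structure that is parallel for a torsion-free
connection is integrable, so (iii) implies (i).
\end{proof}

\begin{remark}
Equation (\ref{star}) is unaffected if we add to $t$ a symmetric form whose
kernel contains every $D_bA$. This alters the last line of (\ref{ech}) by
closed 1-forms, and corresponds to varying the coefficients called $x,y$ in
\cite{KS}. In metric terms, it is an analogue of the Taub--NUT deformation.
\end{remark}

\section{Study of $(\mu,D)$}

We shall obtain solutions of (\ref{star}) from an algebra with two products.

\begin{definition}\label{adm}
An admissible algebra is a real vector space $C$ with a skew-symmetric bilinear
product $\{\ ,\ \}$ and a linear map $y\mapsto L_y\in\mathrm{End}\,C$ such
that, with $L'_y=L_y+\{y,\cdot\}$,

{\rm(a)} each $L_y$ is nilpotent and $[L_y,L_{y'}]=L_{[y,y']}$, where
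$[y,y']=L_yy'-L_{y'}y$,

{\rm(b)} $L'_y\{y',y''\}=\{L_yy',y''\}+\{y',L_yy''\}$,

{\rm(c)} the products $\{y,y'\}$ span $C$, and $\{y,C\}=0$ only if $y=0$.
\end{definition}

\noindent No Jacobi identity is imposed on $\{\ ,\ \}$. Condition (a) says that
$L$ is a left-symmetric structure on a nilpotent Lie algebra $(C,[\ ,\ ])$. By
(b) and (c), $L'$ is a quotient of the representation $\bigwedge^2L$. It is
therefore itself a representation of this Lie algebra by nilpotent operators.

To construct an example, let $V$ have basis $v_1,v_2,v_3,v_4$. Let
\[ F=F_1\oplus F_2\oplus F_3 \]
be the part of positive degree in the exterior algebra of $V$, modulo the ideal
generated by $v_3v_4$. Its summands have dimensions $4,5,2$. We have $F_1=V$,
and $F_3$ has basis
\[ c_1=v_1v_2v_3,\qquad c_2=v_1v_2v_4. \]
In what follows, $v,w\in F_1$, $f\in F_2$ and $c\in F_3$, and likewise for
primed letters. Define endomorphisms $E_c,E'_c$ and $N_c=E'_c-E_c$ of $V$,
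linear in $c$, by
\begin{equation}\label{EN}
\begin{array}{c|cccccc}
&E_{c_1}&E_{c_2}&E'_{c_1}&E'_{c_2}&N_{c_1}&N_{c_2}\\\hline
v_1&v_2&v_3&0&0&-v_2&-v_3\\
v_2&2v_4&0&v_4&-v_1&-v_4&-v_1\\
v_3&0&0&v_1&0&v_1&0\\
v_4&0&0&0&0&0&0
\end{array}
\end{equation}

\begin{lemma}\label{small}
{\rm(i)} The $E_c$ extend to commuting nilpotent derivations of $F$ that
preserve degrees and vanish on $F_3$.

{\rm(ii)} $E'_cN_{c'}=N_{c'}E_c$ on $V$.

{\rm(iii)} There is a skew-symmetric bilinear map
$\beta\colon F_2\times F_2\to V$ such that
\[ \beta(vw,f)=N_{wf}v-N_{vf}w. \]
\end{lemma}

\begin{proof}
The $E_c$ annihilate $v_3,v_4$, so their extensions to the exterior algebra
preserve the ideal. They are nilpotent, and
$E_{c_1}E_{c_2}=0=E_{c_2}E_{c_1}$ on $V$. Every term of $E_cc_1$ or $E_cc_2$
contains either a repeated factor or $v_3v_4$. This proves (i).

Both sides of (ii) annihilate $v_2,v_3,v_4$. For
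$(c,c')=(c_1,c_1),(c_1,c_2),(c_2,c_1),(c_2,c_2)$, both send $v_1$ to
$-v_4,\,-v_1,\,v_1,\,0$ respectively.

The formula in (iii) defines a bilinear map on $\bigwedge^2V$ that factors
through $F_2$ in its second argument. Now
\[ \beta(vw,v'w')+\beta(v'w',vw)
=N_{wv'w'}v-N_{vv'w'}w+N_{vww'}v'-N_{vwv'}w' \]
is alternating in $v,w,v',w'$, and its value on $v_1,v_2,v_3,v_4$ is
$N_{c_2}v_3-N_{c_1}v_4=0$. So $\beta$ is skew-symmetric, and factors through
$F_2$ in both arguments.
\end{proof}

We define $\{y,y'\}$ and $L_yy'$ on $F$ by the first two tables below, in which
$y$ labels the row and $y'$ the column. The third table is their sum.
\[
\begin{array}{c|ccc}
\{\ ,\ \}&w&f'&c'\\\hline
v&vw&vf'&-N_{c'}v\\
f&-wf&\beta(f,f')&0\\
c&N_cw&0&0
\end{array}\qquad\qquad
\begin{array}{c|ccc}
L&w&f'&c'\\\hline
v&-vw&vf'&0\\
f&wf&0&0\\
c&E_cw&E_cf'&0
\end{array}
\]
\[
\begin{array}{c|ccc}
L'&w&f'&c'\\\hline
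v&0&2vf'&-N_{c'}v\\
f&0&\beta(f,f')&0\\
c&E'_cw&E_cf'&0
\end{array}
\]

\begin{proposition}\label{F}
$F$ is an admissible algebra of dimension $11$.
\end{proposition}

\begin{proof}
(a) Each $L_y$ is block triangular, with diagonal blocks given by some $E_c$,
and so is nilpotent. We have
\[ [v,w]=-2vw,\qquad [v,f]=0=[f,f'],\qquad [c,y]=E_cy. \]
Both $[L_v,L_w]$ and $L_{-2vw}$ send $w'$ to $-2vww'$ and annihilate
$F_2\oplus F_3$. The commutators $[L_v,L_f]$ and $[L_f,L_{f'}]$ raise degrees
by at least 3, and so vanish. The equation $[E_c,L_y]=L_{E_cy}$ follows from
Lemma~\ref{small}(i).

(b) We may take $y,y',y''$ homogeneous, and the equation is skew in $y',y''$.
First let $y=v$. For $(y',y'')=(w,w')$ and $(w,f)$, the right-hand sides are
\begin{align*}
\{-vw,w'\}+\{w,-vw'\}&=2vww'=L'_v(ww'),\\
\{-vw,f\}+\{w,vf\}&=-\beta(vw,f)-N_{vf}w=-N_{wf}v=L'_v(wf).
\end{align*}
Next let $y=f$. For $(y',y'')=(v,w)$, we obtain
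\[ \{vf,w\}+\{v,wf\}=N_{vf}w-N_{wf}v=\beta(f,vw)=L'_f(vw). \]
In the other cases with $y\in F_1$ or $y\in F_2$, the three degrees add up to
at least 5. The right-hand side then vanishes because
$\{F_2\oplus F_3,F_3\}=0$. The left-hand side vanishes because $L'_vF_1=0$ and
$L'_f(F_1\oplus F_3)=0$.

Finally let $y=c$. For $(v,w)$ and $(v,f)$ the equation is
Lemma~\ref{small}(i), and for $(c',v)$ it is Lemma~\ref{small}(ii). For
$(c',f)$ and $(c',c'')$ both sides are zero. For $(vw,f)$, the right-hand side
equals
\[ N_{wf}E_cv-N_{vf}E_cw+N_{E_c(wf)}v-N_{E_c(vf)}w. \]
The last two terms vanish, and the first two give $E'_c\,\beta(vw,f)$ by
Lemma~\ref{small}(ii).

(c) The products $\{v,w\}$ and $\{v,f\}$ span $F_2\oplus F_3$, and (\ref{EN})
shows that the $\{c,v\}$ span $F_1$. The product respects degrees modulo 3, so
the second condition can be tested on homogeneous elements. If $vv_1=0=vv_2$
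then $v=0$. Any $f$ has the form $k\,v_1v_2+v_1w+v_2w'$, with $k\in\R$ and
$w,w'$ in the span of $v_3,v_4$. The equations $v_3f=0$, $v_2f=0$, $v_1f=0$
force $k,w,w'$ respectively to vanish. Lastly, $N_{c_1}$ and $N_{c_2}$ are
linearly independent.
\end{proof}

\begin{remark}
On $V/\R v_4$, the $N_c$ induce the classical pencil of nilpotent $3\times3$
matrices that cannot be simultaneously triangularized. This is what allows (c)
to coexist with nilpotency. Note also that in any admissible algebra, $L_y=0$
implies $L'_y=0$ and so $y=0$. The simply transitive affine action defined by
$L$ thus contains no non-trivial translations, a phenomenon discovered by Fried
\cite{Fri}.
\end{remark}

Fix integers $1\le m\le r$, and let $C$ be the direct sum of $r$ copies of $F$,
which is again admissible. Let $X=\R^m$, with coordinate functions
$\lambda_1,\ldots,\lambda_m$, and put $\lambda_i=\lambda_1$ for $m<i\le r$. For
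$x\in X$, $y=(y_1,\ldots,y_r)\in C$ and $\psi\in C^*$, write
\[ xy=(\lambda_1(x)y_1,\ldots,\lambda_r(x)y_r),\qquad (x\psi)(y)=\psi(xy). \]
Multiplication by $x$ commutes with all the operators $L_y$, $L'_y$ and
$\{y,\cdot\}$. Set
\[ A=X\oplus C\oplus C^*,\qquad B=C\oplus C^*. \]
For $a=(x,y,\phi)$, $b=(z,\psi)$ and $b'=(z',\psi')$, define
\begin{equation}\label{muD}
\left\{\begin{array}{rcl}
\la b,b'\ra&=&\psi(z')+\psi'(z),\\[3pt]
\mu(a,a)&=&2\,(xy,\ \phi\{y,\cdot\}),\\[3pt]
D_ba&=&(0,\ L_zy,\ x\psi-\phi L'_z),\\[3pt]
D_bb'&=&(L_zz',\ \psi\{z',\cdot\}-\psi'L_z).
\end{array}\right.
\end{equation}
Here $\phi L'_z$ means $\phi\circ L'_z$, and $\phi\{y,\cdot\}$ is the
functional $y'\mapsto\phi(\{y,y'\})$.

\begin{theorem}\label{sol}
The equations {\rm(\ref{muD})} define a null pair. If $s$ is any
non-degenerate symmetric form on $X$, then
\begin{equation}\label{t}
t(a,a')=s(x,x')+\phi(y')+\phi'(y)
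\end{equation}
is a non-degenerate solution of {\rm(\ref{star})}.
\end{theorem}

\begin{proof}
We take the conditions of Definition~\ref{null} in turn. First,
\[ \la\mu(a,a),\mu(a,a)\ra=8\,\phi\{y,xy\}=8\,\phi(x\{y,y\})=0. \]

The operator $D_b$ is block triangular. Its diagonal blocks are $0$, $L_z$ and
minus the transposes of $L_z,L'_z$, so it is nilpotent. It is skew-adjoint on
$B$ because $\la D_bb',b'\ra=\psi\{z',z'\}=0$. Differentiating $\mu(a,a)$ in
the direction $D_ba$ and using (b) gives
\begin{align*}
2\mu(D_ba,a)
&=2\,\big(xL_zy,\ (x\psi)\{y,\cdot\}-\phi L'_z\{y,\cdot\}
+\phi\{L_zy,\cdot\}\big)\\
&=2\,\big(L_z(xy),\ \psi\{xy,\cdot\}-\phi\{y,L_z\,\cdot\}\big)
=D_b\,\mu(a,a).
\end{align*}

For (iii), regard $z$ and $\psi$ as elements of $B$. We have
$[D_z,D_{z'}]=D_{[z,z']}$ because $L$ and $L'$ are representations. Also,
$D_\psi D_{\psi'}=0$ and $[\psi,\psi']=0$. In the mixed case,
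\[ [z,\psi]=-\psi L_z-\psi\{z,\cdot\}=-\psi L'_z, \]
whereas
\begin{align*}
[D_z,D_\psi]\,a&=\big(0,\ 0,\ -x(\psi L'_z)\big),\\
[D_z,D_\psi]\,b'&=\big(0,\ -\psi\{z',L_z\,\cdot\}-\psi\{L_zz',\cdot\}\big)
=\big(0,\ -\psi L'_z\{z',\cdot\}\big).
\end{align*}
Hence $[D_z,D_\psi]=D_{[z,\psi]}$.

The form (\ref{t}) is clearly non-degenerate, and
\[ t(D_ba,a)=\psi(xy)-\phi(L'_zy)+\phi(L_zy)=\psi(xy)+\phi\{y,z\}
=\tfrac12\la b,\mu(a,a)\ra.\qedhere \]
\end{proof}

The Lie algebra $\g$ of this null pair has rational structure constants, so it
determines a compact nilmanifold $M_{r,m}$ (we fix any lattice). Its dimension
is $4(44r+m)$, and it does not depend on $s$. As $C\oplus C^*$ has signature
$(11r,11r)$, Theorem~\ref{hk} gives

\begin{corollary}\label{sig}
If $s$ has signature $(m_+,m_-)$, then $g_t$ is a pseudo-hyperk\"ahler metric
on $M_{r,m}$ of signature $(4p,4q)$, where $p=22r+m_+$ and $q=22r+m_-$.
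\end{corollary}

\section{Study of $\Hol(g_t)$}

The form $s$ consists of free coefficients in the sense of the remark in \S2.
Although it played no part in integrability, it affects the holonomy. Let
$\ell_i\in X$ be the vector for which $s(\ell_i,\cdot)=\lambda_i$. The vectors
$\ell_1,\ldots,\ell_r$ span $X$.

\begin{definition}
We call $s$ generic if $s(\ell_1,\ell_i)\ne0$ for $1\le i\le r$.
\end{definition}

\noindent This says that the first row of the matrix $s^{-1}$ has no zero
entry. Generic forms are therefore dense among non-degenerate forms, and exist
in every signature.

Let $\fl\subset\fsp(p,q)$ be the Lie algebra generated by the operators
$\nabla_Y$, and define $\cJ$ by (\ref{J}). By (\ref{nabla}), $\cJ$ contains
$P_u$ for every $u\in U$. The spaces $C$ and $C^*$ each occur twice in $U$, and
we distinguish the copies by subscripts $A$ and $B$. Thus the only non-zero
values of $\mu$ on pairs of summands are
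\[ \mu(x,y_A)=(xy)_B,\qquad \mu(y_A,\phi_A)=(\phi\{y,\cdot\})_B. \]

\begin{lemma}\label{ops}
Let $y,z\in C$ and $\phi\in C^*$, and let $\psi\in C^*$ belong to the dual of
the $i$th copy of $F$. Then $P_{\psi_B}=-\ell_i\odot\psi_A$, and $P_{y_A}$ maps
\[ x\mapsto(xy)_B,\qquad z_B\mapsto\{y,z\}_A,\qquad
\phi_A\mapsto(\phi\{y,\cdot\})_B,\qquad \psi_B\mapsto\psi(y)\,\ell_i. \]
\end{lemma}

\begin{proof}
For $a=(x,y,\phi)$, equation (\ref{S}) reads
\[ t(S_{\psi_B}a,a)=2\lambda_i(x)\psi(y),\qquad
t(S_{z_B}a,a)=2\phi\{y,z\}. \]
Hence $S_{\psi_B}=\ell_i\odot\psi_A$ and $S_{z_B}y_A=\{y,z\}_A$. Now apply
(\ref{PQ}).
\end{proof}

\begin{proposition}\label{full}
If $s$ is generic, then $\fl=\fsp(p,q)$.
\end{proposition}

\begin{proof}
We apply Lemma~\ref{jordan} with $u_0=\ell_1$, which is not null. Choose $y,y'$
in the first copy of $F$, and $\phi$ in its dual, such that $\phi\{y,y'\}=1$.
The vector $\phi_A$ is null and orthogonal to $\ell_1$, so
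\[ 2\,(P_{\phi_B})^2=s(\ell_1,\ell_1)\,\phi_A\odot\phi_A. \]
Thus $\phi_A\odot\phi_A\in\cJ$. By Lemma~\ref{ops},
\[ P_{y'_A}P_{y_A}\phi_A=\phi\{y,y'\}\,\ell_1=\ell_1, \]
and two applications of Lemma~\ref{jordan}(i) give $\ell_1\odot\ell_1\in\cJ$.

Let $U'$ be a $\cJ$-invariant subspace containing $\ell_1$. Since $s$ is
generic, multiplication by $\ell_1$ is invertible on $C$ and on $C^*$. So $U'$,
which contains
\[ P_{y_A}\ell_1=(\ell_1y)_B\quad\hbox{and}\quad
P_{\psi_B}\ell_1=-(\ell_1\psi)_A \]
for all $y$ and $\psi$, contains $C_B$ and $C^*_A$. Applying $P_{y_A}$ to these
spaces produces all the vectors $\{y,z\}_A$ and $(\phi\{y,\cdot\})_B$. They
span $C_A$ and $C^*_B$ respectively, by the two parts of
Definition~\ref{adm}(c). Applying $P_{y_A}$ to $C^*_B$ then produces every
$\ell_i$. Hence $U'=U$.
\end{proof}

\begin{example}
If $r=m=1$, then $s$ is a non-zero number and is automatically generic. By
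Lemma~\ref{hol}, the 180-dimensional nilmanifold $M_{1,1}$ has holonomy
$Sp(23,22)$ for $s>0$ and $Sp(22,23)$ for $s<0$. At $s=0$, one of the forms
(\ref{ech}) becomes real and the complex structure ceases to exist.
\end{example}

\begin{remark}
Suppose that a 1-form $\alpha$ on a pseudo-hyperk\"ahler manifold is closed,
together with $I\alpha,J\alpha,K\alpha$. Then $I,J,K$ are all self-adjoint for
the symmetric form $\nabla\alpha$, and $IJ=K=-JI$ forces $\nabla\alpha=0$. As
there are no non-zero parallel 1-forms for generic $s$, the derived algebra
$[\g,\g]$ spans $\g$ over $\HH$. These Lie algebras therefore fail to satisfy
the conjecture of \cite{G1}, as any with irreducible holonomy must.
\end{remark}

Lemma~\ref{hol}, Corollary~\ref{sig} and Proposition~\ref{full} together
establish

\begin{theorem}\label{main}
Let $1\le m\le r$. For all integers $p,q\ge22r$ with $p+q=44r+m$, the compact
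nilmanifold $M_{r,m}$ admits an invariant metric of signature $(4p,4q)$ whose
holonomy group equals $Sp(p,q)$.
\end{theorem}

\begin{corollary}
If $p\ge q>22(p-q+44)$, then $Sp(p,q)$ is the holonomy group of a compact
pseudo-Riemannian manifold of signature $(4p,4q)$.
\end{corollary}

\begin{proof}
Let $r$ be the largest integer with $22r<q$, so that $r\ge p-q+44$ and
$1\le q-22r\le22$. Then $m=p+q-44r=(p-q)+2(q-22r)$ satisfies $1\le m\le r$.
\end{proof}

Reversing the sign of the metric interchanges $p$ and $q$. Our construction
does not reach small groups such as $Sp(1,1)$, nor those with $p/q>23/22$, and
we have not determined whether the metrics $g_t$ are geodesically complete.

\end{document}
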